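\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Setup}[Definition]{Setup}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\balpha}{\boldsymbol{\alpha}}

\title[NCCRs of LRQ singularities via the Reynolds operator]{Non-commutative resolutions of linearly reductive quotients via the Reynolds operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

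\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liedtke and Yasuda that a linearly reductive quotient singularity has two Morita equivalent non-commutative crepant resolutions, one from its smooth cover and one from Frobenius.
The proof consists of three explicit constructions and textbook commutative algebra.
We also reprove their characterisation of linear reductivity, and we show that it requires the closed point to be fixed.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Non-commutative crepant resolutions}
In van den Bergh's approach to singularities \cite{vdB}, an endomorphism ring takes the place of a resolution; see \cite{Wemyss} for an introduction.
We use the same version of his definition as Liedtke and Yasuda \cite{LY}, and we abbreviate maximal Cohen-Macaulay to MCM.

\begin{Definition}
Let $M\neq0$ be a finite reflexive module over a complete Cohen-Macaulay local ring $R$.
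Then, $\End_R(M)$ is a \emph{non-commutative crepant resolution} (NCCR) of $R$ if it is MCM over $R$ and its global dimension is $\dim R$.
\end{Definition}

\subsection{Quotients by finite group schemes}
The following notation and assumptions are in force throughout.

\begin{Setup}\label{setup}
We fix an algebraically closed field $k$ of characteristic $p>0$, the ring $S:=k[[x_1,\dots,x_n]]$ with maximal ideal $\mm$, and a right action of a finite $k$-group scheme $G=\Spec A$ on $\Spec S$.
We write $\delta:S\to S\otimes_kA$ for the coaction and put
$$
 R\,:=\,S^G\,=\,\{s\in S\mid \delta(s)=s\otimes1\}.
$$
The action is assumed to be \emph{free in codimension one}.
That is, the map
$$
 \beta\,:\,S\otimes_RS\,\to\,S\otimes_kA,\qquad s\otimes t\,\mapsto\,(s\otimes1)\,\delta(t),
$$
which corresponds to $(v,g)\mapsto(v,vg)$, is an isomorphism over an open subset $V\subseteq\Spec S$ whose complement has codimension at least two.
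Here, both sides are $S$-modules via the first factor.
\end{Setup}

One calls $G$ \emph{linearly reductive} if its finite-dimensional representations are semi-simple.
In this case, $\Spec R$ is a \emph{linearly reductive quotient} (LRQ) singularity.

\subsection{NCCRs of LRQ singularities}
In Sections \ref{sec: end} and \ref{sec: frob}, we prove the main result of Liedtke and Yasuda \cite[Theorem 1.7 and Corollary 2.7]{LY}.

\begin{Theorem}\label{thm: main}
Assume that $G$ is linearly reductive or, more generally, that $R$ is a direct summand of the $R$-module $S$.
Then, $R$ is Cohen-Macaulay and
\begin{enumerate}
\item $\End_R(S)$ is an NCCR of $R$,
\item for all $e\gg0$, the ring $\End_R(R^{1/p^e})$ is an NCCR of $R$ that is Morita equivalent to $\End_R(S)$.
\end{enumerate}
\end{Theorem}

For finite groups of order prime to $p$, Assertion (1) follows from Auslander's isomorphism \cite{Auslander} and averaging, see \cite[Section 1]{Wemyss}, and Assertion (2) is due to Toda and Yasuda \cite{TY}.
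The proof in \cite{LY} combines Hopf-Galois theory and a linearisation of the action with two theorems of Yasuda on pure subrings \cite[Sections 2 and 4]{Yasuda}.
We use none of these results.
Our proof has three steps, which compare with the earlier ones as follows.
We put $\Lambda:=\End_R(S)$.

\begin{enumerate}
\item[(a)] \emph{The $S$-dual of $\beta$ is an isomorphism $S\otimes_kA^*\cong\Lambda$.}
Dualising $\beta$ is the standard argument for free actions \cite{KT}.
In \cite{LY}, that case is applied at the height one primes of $R$ after proving that both sides are reflexive over $R$.
Dualising globally removes this detour.

\item[(b)] \emph{A retraction $\rho:S\to R$ makes every $\Lambda$-module $M$ a summand of $\Lambda\otimes_SM$.}
This gives $\gldim\Lambda=n$ at once, and it is the main simplification.
Yasuda's argument transports a projective resolution to $R$-modules by projectivisation, then to $S$-modules, applies the depth lemma, and transports the result back.
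Here, we just write down a splitting.
Unlike averaging, this needs no description of the ring $\Lambda$ or of its modules in terms of $G$.
The idea that a split extension has a separable endomorphism ring is classical, see Sugano \cite[Theorem 7]{Sugano}.
His theorem requires $S$ to be projective over $R$, which fails whenever $R$ is singular.
Our observation is that freeness of $\Lambda$ over $S$ is enough.

\item[(c)] \emph{If $cS\subseteq F\subseteq S$ with $c\neq0$ and $F$ free over $R$, then $Sc^{1/q}$ is a summand of $F^{1/q}$ for large $q=p^e$.}
The use of such an element $c$ is due to Hara \cite{Hara}, see also \cite[Proposition 4.1]{Yasuda}.
Yasuda's version passes through the module $\Hom_R(\Hom_R(S,R),R^{1/q})$ and assumes that $R$ is strongly F-regular and that $\Lambda$ is MCM.
By splitting over $S$ instead of over $R$, we dispense with this module and with both assumptions.
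\end{enumerate}

\subsection{Skew group scheme rings and a converse}
In Section \ref{sec: skew}, we recall the skew group scheme ring $S*G$ and prove the results that accompany Theorem \ref{thm: main} in \cite[Theorems 1.5, 1.6, and 2.4]{LY}.
They are not needed for Theorem \ref{thm: main}.
We say that $G$ \emph{fixes the closed point} if $\delta(\mm)\subseteq\mm\otimes_kA$.

\begin{Theorem}\label{thm: equiv}
The natural map $S*G\to\End_R(S)$ is an isomorphism of $R$-algebras.
Denote the Jacobson radical of $S*G$ by $\jj$ and consider these conditions:
\begin{enumerate}
\item The extension $R\subseteq S$ is pure.
\item $R$ is strongly F-regular.
\item $G$ is linearly reductive.
\item $\gldim(S*G)<\infty$.
\item $\gldim(S*G)=n$.
\item $\jj=\mm(S*G)$.
\item $\jj\subseteq\mm(S*G)$.
\end{enumerate}
Then, $(1)$, $(2)$, $(4)$, and $(5)$ are equivalent and follow from $(3)$.
If $G$ fixes the closed point, then all seven conditions are equivalent.
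\end{Theorem}

The closed point is always fixed if $G$ is \'etale or if the action is linear.
This hypothesis is implicit in \cite{LY}, where the action is reduced modulo $\mm$.
We show in Section \ref{sec: examples} that it cannot be dropped.

A form of the isomorphism appears in \cite[Proposition 2.26]{FIOS}.
For finite groups, the equivalences go back to Broer and Yasuda \cite{Broer,Yasuda}.
For linear actions of finite group schemes, the equivalence of (1), (2), and (3) was found independently by Hashimoto and Kobayashi \cite{HK}.
See \cite[Section 5]{Vial} for related results on quasi-torsor covers.

\section{The endomorphism ring of the cover}\label{sec: end}

In this section, we show that $\Lambda=\End_R(S)$ is free over $S$ and we prove Theorem \ref{thm: main}.(1).
We view $S$ as the subring of $\Lambda$ that consists of the multiplication maps.
For $\lambda\in\Lambda$ and $s\in S$, the composition $\lambda\circ s\in\Lambda$ is to be distinguished from the value $\lambda(s)\in S$.
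A \emph{retraction} is an $R$-linear map $\rho:S\to R$ with $\rho(1)=1$, which we also view as an element of $\Lambda$.

\subsection{Invariant rings}
The next lemma is standard, and we include its proof only for completeness.

\begin{Lemma}\label{lem: invariants}
The ring $R$ is a complete Noetherian normal local domain and $S$ is finite over $R$.
If $G$ is linearly reductive, then there is a retraction, the \emph{Reynolds operator}.
\end{Lemma}

\begin{proof}
Let $q$ be a power of $p$ such that $a^q=0$ for all $a$ in the nilradical $N$ of $A$.
If $s\in S$ is $G(k)$-invariant, then $\delta(s)-s\otimes1\in S\otimes_kN$ and thus, $s^q\in R$.
The non-leading coefficients $f_1,\dots,f_l$ of the polynomials $\prod_{g\in G(k)}(T-g(x_i))$ are $G(k)$-invariant and generate an $\mm$-primary ideal.
Hence, $S$ is finite over its complete Noetherian local subring $k[[f_1^q,\dots,f_l^q]]$, which lies in $R$.
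So, $S$ is finite over $R$, and the domain $R$ is complete, Noetherian, and local.
If $s\in S$, $0\neq b\in R$, and $bs\in R$, then $b$ annihilates $\delta(s)-s\otimes1$ and thus, $s\in R$.
Therefore, $R=S\cap\operatorname{Frac}R$ is normal.

If $G$ is linearly reductive, then $S=R\oplus S'$, where $S'$ is the sum of the non-trivial simple subrepresentations.
Multiplication by an element of $R$ is $G$-equivariant and so preserves $S'$.
Hence, the projection onto $R$ is $R$-linear.
\end{proof}

We use the following textbook facts \cite[1.2.26, 1.3.3, 1.4.1, and 2.2.7]{BH}.
The ring $S$ has global dimension $n$.
A finite $S$-module $M\neq0$ has projective dimension $n-\operatorname{depth}M$, and its depth is the same over $R$ and over $S$.
In particular,
\begin{equation}\label{eq: AB}
 M\text{ is free over }S\quad\Longleftrightarrow\quad M\text{ is MCM over }R.
\end{equation}
Finally, MCM modules over the normal domain $R$ are reflexive.

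\subsection{Freeness}
The dual space $H:=A^*$ acts on $S$ by $h(t):=(\mathrm{id}\otimes h)(\delta(t))$.

\begin{Proposition}\label{prop: free}
The map
$$
 S\otimes_kH\,\to\,\Lambda,\qquad s\otimes h\,\mapsto\,\bigl(t\mapsto s\,h(t)\bigr)
$$
is bijective.
Moreover, $\Lambda$ is MCM over $R$, and it is finite and free both as a left and as a right $S$-module.
\end{Proposition}

\begin{proof}
The map in question is the $S$-dual of $\beta$,
$$
 S\otimes_kH\,=\,\Hom_S(S\otimes_kA,S)\,\to\,\Hom_S(S\otimes_RS,S)\,=\,\Lambda.
$$
As $S$ is normal, we have $H^0(V,\calO_V)=S$.
Thus, for every $S$-module $M$, the dual $\Hom_S(M,S)=\Hom_{\calO_V}(\widetilde{M}|_V,\calO_V)$ depends only on the restriction of $M$ to $V$.
Since $\beta$ is an isomorphism over $V$, its dual is an isomorphism.

So, $\Lambda$ is finite and free as a left $S$-module.
By \eqref{eq: AB}, it is MCM over $R$.
Since $R$ is central in $\Lambda$, we can also apply \eqref{eq: AB} to the right $S$-module $\Lambda$, which is therefore free.
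\end{proof}

\subsection{Global dimension}
The group scheme plays no further role in the proof of Theorem \ref{thm: main}.

\begin{Proposition}\label{prop: split}
If there is a retraction $\rho$, then every left $\Lambda$-module $M$ is a direct summand of $\Lambda\otimes_SM$.
\end{Proposition}

\begin{proof}
For a finite free $S$-module $P$, the natural map $P\otimes_S\Hom_R(S,S)\to\Hom_R(S,P)$ is bijective.
Taking for $P$ the right $S$-module $\Lambda$, we obtain a bijection
$$
 \theta\,:\,\Lambda\otimes_S\Lambda\,\to\,\Hom_R(S,\Lambda),\qquad \theta(a\otimes b)(s)\,=\,a\circ\bigl(b(s)\bigr).
$$
Let $z=\sum_ia_i\otimes b_i$ be the element with
$$
 \theta(z)(s)\,=\,s\circ\rho\qquad\text{for all }s\in S.
$$
Evaluating both sides at $1\in S$ gives $\sum_ia_i(b_i(s))=s$, that is, $\sum_ia_i\circ b_i=1$.
Every $\lambda\in\Lambda$ is $R$-linear and $\rho$ takes values in $R$, whence
$$
 \theta(\lambda z)(s)\,=\,\lambda\circ s\circ\rho\,=\,\lambda(s)\circ\rho\,=\,\theta(z)(\lambda(s))\,=\,\theta(z\lambda)(s).
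$$
Thus, $\lambda z=z\lambda$.
These two identities show that $m\mapsto\sum_ia_i\otimes b_im$ is a $\Lambda$-linear section of the multiplication map $\Lambda\otimes_SM\to M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}.(1)]
A retraction exists by assumption or by Lemma \ref{lem: invariants}.
The $R$-module $S$ is MCM.
Hence, it is reflexive, and its summand $R$ is Cohen-Macaulay.
By Proposition \ref{prop: free}, $\Lambda$ is MCM, and it remains to show $\gldim\Lambda=n$.

A $\Lambda$-module $M$ has a projective resolution over $S$ of length at most $n$.
The exact functor $\Lambda\otimes_S-$ turns it into a projective resolution of $\Lambda\otimes_SM$ over $\Lambda$.
Thus, the summand $M$ has projective dimension at most $n$.

Conversely, let $\mm_R$ be the maximal ideal of $R$.
The $S$-module $\Lambda/\mm_R\Lambda$ is nonzero of finite length and so has projective dimension $n$.
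Every projective resolution over $\Lambda$ is also one over $S$, and we conclude $\gldim\Lambda\geq n$.
\end{proof}

\section{Frobenius and Morita equivalence}\label{sec: frob}

In this section, we compare the $R$-modules $S$ and $R^{1/q}$ for $q=p^e$ and we prove Theorem \ref{thm: main}.(2).

The ring $S^{1/q}=k[[x_1^{1/q},\dots,x_n^{1/q}]]$ is free of rank $q^n$ over $S$.
Given $0\neq c\in S$, we have $c\notin(x_1^q,\dots,x_n^q)$ for all large $q$.
For such $q$, the element $c^{1/q}$ does not lie in $\mm S^{1/q}$ and so belongs to an $S$-basis.
Thus, there is an $S$-linear map
\begin{equation}\label{eq: phi}
 \varphi\,:\,S^{1/q}\,\to\,S\qquad\text{with}\qquad\varphi(c^{1/q})=1.
\end{equation}

\begin{Proposition}\label{prop: frob}
Let $r$ be the rank of $S$ over $R$.
Then, as $R$-modules,
\begin{enumerate}
\item $S$ is a direct summand of $(R^{1/q})^{\oplus r}$ for all large $q$, and
\item if there is a retraction $\rho$, then $R^{1/q}$ is a direct summand of $S^{\oplus q^n}$ for all $q$.
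\end{enumerate}
\end{Proposition}

\begin{proof}
Choose a free $R$-submodule $F\subseteq S$ of rank $r$ and $0\neq c\in R$ with $cS\subseteq F$.
For $s\in S$, the element $sc^{1/q}=(cs^q)^{1/q}$ lies in $F^{1/q}\cong(R^{1/q})^{\oplus r}$.
For large $q$ and $\varphi$ as in \eqref{eq: phi}, the composition
$$
 S\,\xrightarrow{\ c^{1/q}\ }\,F^{1/q}\,\xrightarrow{\ \varphi\ }\,S
$$
is the identity, which gives (1).
For (2), the map $\rho^{1/q}$ splits the inclusion of $R^{1/q}$ into $S^{1/q}\cong S^{\oplus q^n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}.(2)]
For large $q$, each of $S$ and $M:=R^{1/q}$ is a summand of a finite direct sum of copies of the other.
Hence, $\Hom_R(S,M)$ is a finite projective generator for right $\Lambda$-modules, and its endomorphism ring is $\End_R(M)$.
So, $\End_R(M)$ is Morita equivalent to $\Lambda$ and has global dimension $n$.
Being a summand of $S^{\oplus q^n}$, the module $M$ is reflexive.
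Being a summand of $\End_R(S^{\oplus q^n})\cong\Lambda^{\oplus q^{2n}}$, the $R$-module $\End_R(M)$ is MCM.
\end{proof}

\begin{Remark}
The proof shows that Theorem \ref{thm: main}.(2) holds as soon as $p^e$ exceeds the $\mm$-adic order of $c$.
\end{Remark}

\section{Skew group scheme rings}\label{sec: skew}

In this section, we prove Theorem \ref{thm: equiv}.
Only now do we use that $H=A^*$ is a cocommutative Hopf algebra, whose modules are the representations of $G$.
We write $h\mapsto\sum h_1\otimes h_2$ for its comultiplication, $\varepsilon$ for its counit, and $\iota$ for its antipode.
The \emph{skew group scheme ring} $S*G$ is $S\otimes_kH$ with the product
$$
 (s\otimes h)(s'\otimes h')\,=\,\sum s\,h_1(s')\otimes h_2h'.
$$
We need one classical result, due to Larson and Sweedler \cite[Theorem 2.1.3]{Montgomery}:
a finite-dimensional Hopf algebra $H$ is self-injective, and it contains an element $\tau\neq0$ with $h\tau=\varepsilon(h)\tau$ for all $h\in H$.

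We also recall two notions.
The finite extension $R\subseteq S$ is pure if and only if there is a retraction \cite[Theorem 7.14]{Matsumura}.
The F-finite domain $R$ is \emph{strongly F-regular} if for every $0\neq c\in R$, there are $q=p^e$ and an $R$-linear map $R^{1/q}\to R$ that sends $c^{1/q}$ to $1$.
Below, the arguments for $(1)\Leftrightarrow(2)$ are the usual ones, see \cite{HH}.
The element $u$ in $(4)\Rightarrow(1)$ also appears in \cite{LY}, where its existence is quoted from \cite{Yang}.

\begin{proof}[Proof of Theorem \ref{thm: equiv}]
Since $\delta$ is multiplicative, we have $h(st)=\sum h_1(s)h_2(t)$.
Thus, the bijection of Proposition \ref{prop: free} is an isomorphism of $R$-algebras, and we identify $S*G$ with $\Lambda$.

$(3)\Rightarrow(1)\Rightarrow(5)\Rightarrow(4):$
This follows from Lemma \ref{lem: invariants} and Theorem \ref{thm: main}.(1).

$(1)\Rightarrow(2):$
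Given $0\neq c\in R$, take $\varphi$ as in \eqref{eq: phi} and a retraction $\rho$, and restrict $\rho\circ\varphi$ to $R^{1/q}$.

$(2)\Rightarrow(1):$
Clearing denominators in a linear form over $\operatorname{Frac}R$, we find an $R$-linear map $f:S\to R$ with $c:=f(1)\neq0$.
Choose an $R$-linear map $\psi:R^{1/q}\to R$ with $\psi(c^{1/q})=1$.
Then, $s\mapsto\psi(f(s^q)^{1/q})$ is a retraction.

$(4)\Rightarrow(1):$
The multiplication map $H\otimes_kS\to S*G$ is bijective, with inverse $s\otimes h\mapsto\sum h_2\otimes\iota(h_1)(s)$.
So, $\Lambda$ is a free left $H$-module.
Since $H$ is Noetherian and self-injective, projective $\Lambda$-modules are injective over $H$.
A finite projective resolution of the $\Lambda$-module $S$ therefore splits over $H$, starting from its left end.
Hence, $S$ is an injective $H$-module.

In particular, the $H$-linear map $k\tau\to S$ with $\tau\mapsto1$ extends to $H$.
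This means that there is a $u\in S$ with $\tau(u)=1$.
Since $\tau(S)\subseteq R$, the map $s\mapsto\tau(us)$ is a retraction.

For the remaining implications, we assume that $G$ fixes the closed point, so that $\mm$ is an $H$-submodule of $S$.

$(4)\Rightarrow(3):$
We have just seen that $S=k\oplus\mm$ is injective over $H$, and thus, so is $k$.
For finite-dimensional representations $W$ and $W'$, we find
$$
 \Ext^1_H(W,W')\,\cong\,\Ext^1_H\bigl(W\otimes_k(W')^*,k\bigr)\,=\,0.
$$

$(3)\Leftrightarrow(6)\Leftrightarrow(7):$
The subspace $\mm\Lambda=\mm\otimes_kH$ is a two-sided ideal with quotient $H$.
Some power of it lies in $\mm_R\Lambda$, which lies in $\jj$ by Nakayama's lemma.
Hence, $\mm\Lambda\subseteq\jj$, and $\jj/\mm\Lambda$ is the radical of $H$.
Each of the three conditions says that this radical is zero.
\end{proof}

\section{Examples}\label{sec: examples}

In this section, we illustrate Proposition \ref{prop: split} and the hypothesis on the closed point in Theorem \ref{thm: equiv}.

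\subsection{Groups of order prime to $p$}
Let $G$ be such a group and let $\rho=|G|^{-1}\sum_gg$.
Since $g\circ\bigl(g^{-1}(s)\bigr)=s\circ g$ in $\Lambda$, the element in the proof of Proposition \ref{prop: split} is
$$
 z\,=\,\frac{1}{|G|}\sum_{g\in G}g\otimes g^{-1}.
$$
In this case, our splitting is Maschke's average.

\subsection{An action that moves the closed point}
Let $n\geq1$ and let $G=\balpha_p=\Spec k[a]/(a^p)$ act by $x_1\mapsto x_1+a$, fixing the other variables.
Then, $R=k[[x_1^p,x_2,\dots,x_n]]$.
The action is free, because
$$
 \beta\,:\,S[y]/(y^p-x_1^p)\,\to\,S[a]/(a^p),\qquad y\,\mapsto\,x_1+a
$$
is an isomorphism.
Here, $R$ is regular, $S$ is free over $R$, and $S*G$ is the ring of $p\times p$ matrices over $R$.
So, Conditions (1), (2), (4), and (5) of Theorem \ref{thm: equiv} hold, although $\balpha_p$ is not linearly reductive.
Thus, \cite[Theorems 1.6 and 2.4]{LY} have to be read with the assumption that $G$ fixes the closed point.
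Theorem \ref{thm: main} holds without it.

\begin{thebibliography}{FIOS}

\bibitem[Au]{Auslander}
M.~Auslander, \emph{On the purity of the branch locus}, Amer. J. Math. 84 (1962), 116--125.

\bibitem[Br]{Broer}
A.~Broer, \emph{The direct summand property in modular invariant theory}, Transform. Groups 10 (2005), 5--27.

\bibitem[BH]{BH}
W.~Bruns, J.~Herzog, \emph{Cohen-Macaulay rings}, Cambridge University Press, 1993.

\bibitem[FIOS]{FIOS}
E.~Faber, C.~Ingalls, S.~Okawa, M.~Satriano, \emph{On stacky surfaces and noncommutative surfaces}, preprint (2022).

\bibitem[Ha]{Hara}
N.~Hara, \emph{F-blowups of F-regular surface singularities}, Proc. Amer. Math. Soc. 140 (2012), 2215--2226.

\bibitem[HK]{HK}
M.~Hashimoto, F.~Kobayashi, \emph{Generalized F-signatures of the rings of invariants of finite group schemes}, arXiv:2304.12138.

\bibitem[HH]{HH}
M.~Hochster, C.~Huneke, \emph{Tight closure and strong F-regularity}, M\'em. Soc. Math. France 38 (1989), 119--133.

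\bibitem[KT]{KT}
H.~F.~Kreimer, M.~Takeuchi, \emph{Hopf algebras and Galois extensions of an algebra}, Indiana Univ. Math. J. 30 (1981), 675--692.

\bibitem[LY]{LY}
C.~Liedtke, T.~Yasuda, \emph{Non-commutative resolutions of linearly reductive quotient singularities}, arXiv:2304.14711.

\bibitem[Ma]{Matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mo]{Montgomery}
S.~Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics 82, AMS, 1993.

\bibitem[Su]{Sugano}
K.~Sugano, \emph{Note on separability of endomorphism rings}, J. Fac. Sci. Hokkaido Univ. Ser. I 21 (1971), 196--208.

\bibitem[TY]{TY}
Y.~Toda, T.~Yasuda, \emph{Noncommutative resolution, F-blowups and D-modules}, Adv. Math. 222 (2009), 318--330.

\bibitem[vdB]{vdB}
M.~van den Bergh, \emph{Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer, 2004, 749--770.

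\bibitem[Vi]{Vial}
C.~Vial, \emph{Fundamental group schemes of globally F-regular varieties}, arXiv:2607.26785.

\bibitem[We]{Wemyss}
M.~Wemyss, \emph{Lectures on noncommutative resolutions}, arXiv:1210.2564.

\bibitem[Yan]{Yang}
S.~Yang, \emph{Global dimension for Hopf actions}, Comm. Algebra 30 (2002), 3653--3667.

\bibitem[Yas]{Yasuda}
T.~Yasuda, \emph{Pure subrings of regular local rings, endomorphism rings and Frobenius morphisms}, J. Algebra 370 (2012), 15--31.

\end{thebibliography}

\end{document}
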